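\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gap}{\operatorname{gap}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[The Brauer algebra and spectral gaps]
{The Brauer algebra and Aldous' spectral gap theorem for simple Lie algebras}
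\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend Aldous' spectral gap theorem to the Heisenberg ferromagnets
associated with all simple Lie algebras. If the highest weight is regular,
then on every weighted graph the gap is the one-magnon gap. For an arbitrary
highest weight the two gaps agree up to an explicit factor, and the gap is
attained with a bounded number of magnons; neither bound depends on the graph.
For the $O(N)$ ferromagnet we determine the gap exactly. The proofs rest on
a comparison with one representation of the Brauer algebra $\Bc_n(\om)$,
where $\om$ is a real parameter.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Take nonnegative numbers $c_{ij}=c_{ji}$ such that the pairs with $c_{ij}>0$
form a connected graph on the vertices $1,\dots,n$, and let $\vt$ be the least
positive eigenvalue of the Laplacian of this weighted graph. A conjecture of
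Aldous, proved by Caputo, Liggett and Richthammer~\cite{clr}, states that
$\vt$ is also the least positive eigenvalue of the element
\begin{equation}\label{L}
L=\sum_{1\leqslant i<j\leqslant n}c_{ij}\,(1-s_{ij})
\end{equation}
of the group algebra $\CC[\Sym_n]$, where the $s_{ij}$ are the transpositions.
Acting in $(\CC^N)^{\ot n}$, the element $L$ is the Hamiltonian of the
Heisenberg ferromagnet with $\mathfrak{sl}_N$ symmetry. Its spectral gap is thus
found from an $n\times n$ matrix, whatever the couplings are.

Our aim is to find the corresponding theorem for an arbitrary simple Lie algebra
$\g$ and an arbitrary irreducible representation $V$ with highest weight
$\la\ne0$. The Hamiltonian is the operator
\begin{equation}\label{H}
H_\la=\sum_{1\leqslant i<j\leqslant n}c_{ij}\,\big((\la,\la)-\Omega_{ij}\big)
\end{equation}
in $V^{\ot n}$, where $\Omega\in\g\ot\g$ is the Casimir tensor. It is
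nonnegative, and we write $\gap H_\la$ for its least positive eigenvalue.
The one-magnon states give the eigenvalue $m\,\vt$, where $m$ is the least
nonzero value of $(\la,\al)$ on the simple roots $\al$. Our main result
(Theorem~\ref{thm:main}) is that
\begin{equation}\label{aldous}
\gap H_\la=m\,\vt
\end{equation}
for all weighted graphs, provided that $2\la-\rho_\la$ is dominant. Here
$\rho_\la$ is the half-sum of the positive roots not orthogonal to $\la$.
The condition is satisfied by every regular weight, and by all large multiples
of any given weight. For the remaining weights we show that \eqref{aldous}
holds up to an explicit factor depending only on $\g$ and $\la$. We also show
that the gap is always attained on states in which boundedly many of the $n$
tensor factors differ from the highest vector. In every case, therefore, the
gap is that of a matrix of size polynomial in $n$.

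Some condition on $\la$ is needed in \eqref{aldous}. For the vector
representation of $\mathfrak o_N$ the operator \eqref{H} is the image of the element
\begin{equation}\label{HB}
H(\om)=\sum_{1\leqslant i<j\leqslant n}c_{ij}\,(1-s_{ij}+e_{ij})
\end{equation}
of the Brauer algebra $\Bc_n(\om)$ with $\om=N$. We prove that its gap is
attained in one of the two representations labelled by the partitions $(n-1,1)$
and $(n-2)$. The first one suffices for $N\leqslant 8$, while for
$N\geqslant 69$ there are graphs which require the second. The same two
representations determine the gap for every cominuscule fundamental weight,
including those of types $E_6$ and $E_7$, where $\om=10$ and $\om=12$
(Theorem~\ref{thm:comin}).

When $c_{ij}$ depends only on $\max(i,j)$, the element \eqref{HB} is an affine
function of the Jucys--Murphy elements of Nazarov~\cite{n} and Leduc and
Ram~\cite{lr}. For generic $\om$ it is then diagonalized by the primitive
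idempotents which Isaev and Molev~\cite{im} obtain by the fusion procedure.
No such diagonalization is available for general couplings.

Theorems of Aldous type are known for several other groups and Markov chains;
see Alon and Puder~\cite{ap} and Levhari and Puder~\cite{lp} for recent results
and references. The work closest to ours concerns processes in which one
particle need not determine the gap. Kim and Sau~\cite{ks1,ks2} proved a
one-particle identity for the symmetric inclusion process with site weights at
least $1$, and showed that it can fail for small weights. Caputo, Quattropani
and Sau~\cite{cqs} obtained a reduction to polynomials of degree two for a broad
class of stochastic exchange models. The operators \eqref{H} are not presented
as Markov generators, and to our knowledge their gaps on arbitrary graphs have
not been determined for general $\g$ and $\la$, or for the $O(N)$ model with
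general $N$.

The proof uses the theorem of \cite{clr} to dispose of all vectors orthogonal to
the symmetric tensors. Applying the two-site interactions to a symmetric tensor
gives a family of vectors indexed by pairs, and we compare its Gram matrix with
that of the $\Bc_n(\om)$-module labelled by $(n-2)$. The comparison
(Theorem~\ref{thm:comp}) needs only inequalities on three sites, which we deduce
from the values of the Casimir element. A reduction to three sites was used for
binary collision processes on the complete graph by Caputo~\cite{c}. In
estimating the Brauer module itself we freeze one of two particles, an idea
taken from \cite{ks1}.

\section{The Brauer algebra and the Heisenberg Hamiltonians}
\label{sec:bra}

Throughout the paper $n\geqslant3$, the weighted graph is connected, and all
modules are finite-dimensional. The number $\vt$ is the best constant in the
inequality
\begin{equation}\label{poinc}
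\sum_{i<j}c_{ij}\,(f_i-f_j)^2\geqslant\vt\sum_i(f_i-\bar f)^2,
\end{equation}
where $\bar f$ is the mean of the real numbers $f_1,\dots,f_n$. We will use
\cite[Theorem~1.1]{clr} in the following form.

\begin{prop}\label{prop:clr}
In any unitary $\Sym_n$-module, $L\geqslant\vt$ on the orthogonal complement of
the subspace of invariant vectors. \qed
\end{prop}

The Brauer algebra $\Bc_n(\om)$ of \cite{b} is generated by $\Sym_n$ and the
diagrams $e_{ij}=e_{ji}$, in which the dots $i$ and $j$ are joined in each of the
two rows; our notation is that of \cite{im}, but $\om>2$ is now a real number.
The $e_{ij}$ are permuted under conjugation by $\Sym_n$, they commute for
disjoint pairs, and
\begin{equation}\label{rel}
e_{12}^2=\om\,e_{12},\qquad e_{12}\,e_{13}=e_{12}\,s_{23}.
\end{equation}
A module is \emph{unitary} if it carries a positive definite Hermitian form for
which all $s_{ij}$ and $e_{ij}$ are self-adjoint. An example with $\om=N$ is
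$(\CC^N)^{\ot n}$, where $e_{ij}$ contracts the factors $i$ and $j$ and inserts
the invariant tensor in their place.

The module labelled by $(n-1,1)$ is the standard representation of $\Sym_n$ with
all $e_{ij}$ acting by zero. The least eigenvalue of $H(\om)$ in it is $\vt$.
The module $M$ labelled by $(n-2)$ has a basis $b_{ij}=b_{ji}$, $i\ne j$, which
is permuted by $\Sym_n$, and for distinct $i,j,k,l$ we have
\begin{equation}\label{act}
e_{ij}\,b_{ij}=\om\,b_{ij},\qquad e_{ij}\,b_{ik}=b_{ij},\qquad e_{ij}\,b_{kl}=0.
\end{equation}
Let $\langle\ ,\ \rangle$ be the inner product on $M$ for which this basis is
orthonormal. As an $\Sym_n$-module, $M=M_0\oplus M_1\oplus M_2$, where $M_k$ is
of type $(n-k,k)$ and $M_2=0$ if $n=3$. Consider a matrix indexed by pairs,
whose entries are $A$, $B$ or $C$ according as the two pairs have two, one or no
common elements. By the well-known spectrum of the Johnson scheme, it acts on
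$M_k$ as the scalar $\ka_k$, where
\begin{equation}\label{kappa}
\begin{gathered}
\ka_0=A+(2n-4)B+\tbinom{n-2}{2}C,\\
\ka_1=A+(n-4)B-(n-3)C,\qquad \ka_2=A-2B+C.
\end{gathered}
\end{equation}
Let $G$ be this matrix for $(A,B,C)=(\om,1,0)$. Its eigenvalues are
\[
g_0(\om)=\om+2n-4,\qquad g_1(\om)=\om+n-4,\qquad g_2(\om)=\om-2.
\]
By \eqref{act}, $e_{ij}\,x=(Gx)_{ij}\,b_{ij}$ for $x\in M$. Hence $M$ is unitary
with respect to the form $\langle Gx,y\rangle$, and
\begin{equation}\label{energy}
\langle GH(\om)\,x,x\rangle=\langle GLx,x\rangle+\sum_{i<j}c_{ij}\,|(Gx)_{ij}|^2.
\end{equation}
We denote by $\ga(\om)$ the least eigenvalue of $H(\om)$ in $M$. For
$u=u_0+u_1+u_2$ with $u_k\in M_k$, the substitution $x=G^{-1}u$ in
\eqref{energy} gives the implication
\begin{equation}\label{test}
\sum_{k}\frac{\langle(L-t)\,u_k,u_k\rangle}{g_k(\om)}
+\sum_{i<j}c_{ij}\,|u_{ij}|^2<0
\quad\Longrightarrow\quad \ga(\om)<t.
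\end{equation}

Now let $\g$ be a complex simple Lie algebra with an invariant form $(\ ,\ )$
which is positive definite on the real span of the roots. Let $\rho$ be the
half-sum of the positive roots. We write $V(\mu)$ for the irreducible module
with highest weight $\mu$. Fix $\la\ne0$, equip $V=V(\la)$ with an inner product
invariant under the compact real form, and let $v$ be a unit highest vector.
Put $h=(\la,\la)-\Omega$, so that $H_\la=\sum c_{ij}h_{ij}$, and let $s$ be the
flip of $V\ot V$.

The Casimir element acts in $V(\mu)$ by $(\mu,\mu+2\rho)$. Therefore
$\sum_{i<j\leqslant k}h_{ij}$ acts on a component $V(k\la-\be)$ of $V^{\ot k}$
as the scalar
\begin{equation}\label{E}
E_k(\be)=k\,(\la,\be)+(\rho,\be)-\tfrac12(\be,\be).
\end{equation}
Here $\be$ is a sum of simple roots and $k\la-\be$ is dominant, so that
$(\be,\be)\leqslant k\,(\la,\be)$ and
\begin{equation}\label{Elow}
E_k(\be)\geqslant\tfrac k2\,(\la,\be)+(\rho,\be).
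\end{equation}
In particular, $0\leqslant h\leqslant2(\la,\la+\rho)$ and $\ker h=V(2\la)$.
A vector in $\ker H_\la$ is symmetric, since the graph is connected, and so it
is killed by all $h_{ij}$. Thus $\ker H_\la=V(n\la)$.

Let $X_\al$ and $Y_\al=X_\al^*$ be the root vectors for $\al$ and $-\al$, with
$\al>0$ and $(X_\al,Y_\al)=1$. Call a simple root $\al$ \emph{active} if
$(\la,\al)>0$. We set
\[
m=\min_{\al\ \text{active}}(\la,\al),\qquad
\om(\la)=4+2\max_{\al\ \text{active}}\frac{(\rho_\la,\al)}{(\la,\al)},
\]
with $\rho_\la$ as in the Introduction. The weight $\rho_\la$ is orthogonal to
the inactive simple roots, because their reflections permute the positive roots
not orthogonal to $\la$. Hence $\om(\la)\leqslant8$ if and only if
$2\la-\rho_\la$ is dominant. If $\la$ is regular, then $\rho_\la=\rho$ and
$\om(\la)\leqslant6$.

For any weight $\la-\be\ne\la$ of $V$, the sum $\be$ contains an active root,
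so that $(\la,\be)\geqslant m$. We also recall that a highest vector of weight
$(k+1)\la-\be$ in $V(k\la)\ot V\subset V^{\ot(k+1)}$ has the form
\begin{equation}\label{lead}
v^{\ot k}\ot y+\text{terms of lower weight in $V(k\la)$},
\end{equation}
where $y\ne0$ has weight $\la-\be$ and is killed by $X_\delta$ for every inactive
simple root $\delta$.

\begin{example}\label{ex:magnon}
Let $\al$ be active. The vector $Y_\al v\ot v+v\ot Y_\al v$ lies in $V(2\la)$,
while $Y_\al v\ot v-v\ot Y_\al v$ is a highest vector with
$E_2(\al)=2(\la,\al)$. So $H_\la$ acts on the \emph{one-magnon states}
\[
\sum_{i=1}^n f_i\;v^{\ot(i-1)}\ot Y_\al v\ot v^{\ot(n-i)}
\]
as $(\la,\al)$ times the graph Laplacian. Hence $m\,\vt$ is an eigenvalue of
$H_\la$. \qed
\end{example}

\section{The comparison theorem}
\label{sec:comp}

We begin with a lower bound in the module $M$.

\begin{prop}\label{prop:two}
For all $\om>2$ we have $\ga(\om)\geqslant\min(1,8/\om)\,\vt$. If
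$n\leqslant4$, then $\ga(\om)\geqslant\vt$.
\end{prop}

\begin{proof}
It is enough to consider real vectors $x=\sum x_{ij}b_{ij}$. Put
$\si=(\om-2)/2$ and
\[
r_i=\sum_{j\ne i}x_{ij},\qquad x_{ii}=-r_i/\si .
\]
Then $(Gx)_{ij}=2\si x_{ij}+r_i+r_j=\si\,(2x_{ij}-x_{ii}-x_{jj})$. Introduce
\begin{gather*}
P_i=\sum_{j<k;\ j,k\ne i}c_{jk}\,(x_{ij}-x_{ik})^2,\qquad
R_i=\sum_{j\ne i}c_{ij}\,(x_{ij}-x_{ii})^2,\\
N_i=\si x_{ii}^2+\sum_{j\ne i}x_{ij}^2 .
\end{gather*}
We have $\langle Gx,x\rangle=\si\sum N_i$, $\langle Lx,x\rangle=\sum P_i$ and
\[
\langle GLx,x\rangle=2\si\langle Lx,x\rangle
+\si^2\sum_{i<j}c_{ij}\,(x_{ii}-x_{jj})^2 .
\]
So \eqref{energy} equals $2\si\sum(P_i+\si R_i)$, and
\begin{equation}\label{rayl}
\ga(\om)=\min_{x\ne0}\ \frac{2\sum_i(P_i+\si R_i)}{\sum_iN_i}.
\end{equation}

Let $\bar x_i$ be the mean of the $x_{ij}$ with $j\ne i$, and set
\[
S_i=\sum_{j\ne i}(x_{ij}-\bar x_i)^2,\qquad
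\mu=\frac{\si\,(n-1)}{\si+n-1},\qquad \nu=\frac{n-1}{n}.
\]
Since $\si x_{ii}+r_i=0$, we get $N_i=S_i+\mu\,(x_{ii}-\bar x_i)^2$. Apply
\eqref{poinc} to the function with values $x_{ij}$ at $j\ne i$ and an arbitrary
value $z$ at $i$:
\begin{equation}\label{frozen}
P_i+\sum_{j\ne i}c_{ij}\,(x_{ij}-z)^2\geqslant
\vt\,\big(S_i+\nu\,(z-\bar x_i)^2\big).
\end{equation}

Suppose first that $\si<1$. If $\bar x$ is the mean of all $x_{ij}$ with $i<j$,
then Proposition~\ref{prop:clr} gives
$\sum P_i\geqslant\vt\sum_{i<j}(x_{ij}-\bar x)^2\geqslant\frac12\vt\sum S_i$.
Write $P_i+\si R_i=\si(P_i+R_i)+(1-\si)P_i$ and use \eqref{frozen} with
$z=x_{ii}$. As $\si\nu\geqslant\mu/2$, we obtain
\[
\sum_i(P_i+\si R_i)\geqslant\vt\sum_i
\Big(\frac{1+\si}{2}\,S_i+\si\nu\,(x_{ii}-\bar x_i)^2\Big)
\geqslant\frac{\vt}{2}\sum_iN_i ,
\]
and so $\ga(\om)\geqslant\vt$.

Now let $\si\geqslant1$ and fix $i$. Let $z_i$ be the mean of the $x_{ij}$,
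$j\ne i$, with the weights $c_{ij}$, and put $p=|x_{ii}-z_i|$ and
$q=|z_i-\bar x_i|$. Choose $z=z_i\pm\sqrt\si\,p$, with the sign for which
$|z-\bar x_i|=q+\sqrt\si\,p$. Then
\[
\sum_{j\ne i}c_{ij}\,(x_{ij}-z)^2
=\sum_{j\ne i}c_{ij}\,\big((x_{ij}-z_i)^2+\si p^2\big)\leqslant\si R_i ,
\]
so that \eqref{frozen} implies
\[
P_i+\si R_i\geqslant\vt\,\big(S_i+\nu\,(q+\sqrt\si\,p)^2\big).
\]
On the other hand, $N_i\leqslant S_i+\mu\,(p+q)^2$. The $n-1$ numbers
$x_{ij}-\bar x_i$ have zero sum and one of them has absolute value at least $q$,
which gives $S_i\geqslant\frac{n-1}{n-2}\,q^2$. Comparing the coefficients of
$q^2$, $pq$ and $p^2$, we conclude that
$P_i+\si R_i\geqslant\eta\,\vt N_i$ whenever
\begin{equation}\label{eta}
0<\eta\leqslant1,\qquad (1-\eta)\,\frac{n-1}{n-2}+\nu\geqslant\eta\,\mu,
\qquad \nu\sqrt\si\geqslant\eta\,\mu .
\end{equation}
In that case $\ga(\om)\geqslant2\eta\,\vt$ by \eqref{rayl}.

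The value $\eta=2/(\si+1)=4/\om$ satisfies \eqref{eta}, since
$\mu\leqslant\si\nu$ and $\eta\,\si=2-\eta\leqslant\sqrt\si$. For $n=3,4$ so
does $\eta=1/2$. Indeed, the left hand side of the second condition is then
$5/3$ or $3/2$, while $\mu<n-1$. The third condition reads
$2(\si+n-1)\geqslant n\sqrt\si$, and it follows from
$\si+n-1\geqslant2\sqrt{\si(n-1)}$.
\end{proof}

Let $U$ be a unitary $\Sym_n$-module. Suppose that $W_{ij}=W_{ji}$ are
nonnegative operators in $U$ which commute for disjoint pairs and satisfy
$w\,W_{ij}\,w^{-1}=W_{w(i)w(j)}$ for $w\in\Sym_n$. Consider the operator
\begin{equation}\label{HW}
H=L+\sum_{i<j}c_{ij}\,W_{ij}.
\end{equation}
Its kernel consists of the invariant vectors killed by $W_{12}$. With an
invariant vector $\vp\in U$ we associate the numbers
\begin{alignat*}{2}
A_0&=\langle W_{12}\vp,\vp\rangle,&\qquad A&=\|W_{12}\vp\|^2,\\
B&=\langle W_{12}\vp,W_{13}\vp\rangle,&\qquad
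C&=\langle W_{12}\vp,W_{34}\vp\rangle,
\end{alignat*}
where $C=0$ if $n=3$. Applying $s_{23}$ shows that $B$ is real. Moreover,
$C\geqslant0$, since a product of commuting nonnegative operators is
nonnegative.

\begin{thm}\label{thm:comp}
Let $\om\geqslant8$ and suppose that for every invariant vector
\begin{equation}\label{hyp}
A\geqslant2A_0,\qquad B\geqslant A_0,\qquad A\leqslant\om B+\frac{n-3}{4}\,C.
\end{equation}
\begin{enumerate}
\item[(i)] All nonzero eigenvalues of $H$ are at least $8\,\vt/\om$.
\item[(ii)] If also $A\geqslant\om A_0$ for every invariant vector, then they
are at least $\min\big(\vt,\ga(\om)\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $t$ denote the bound to be proved. By Proposition~\ref{prop:two}, in both
cases $0<t\leqslant\min(\vt,\ga(\om))$. Suppose that $\psi$ is an eigenvector of
$H$ with eigenvalue in $(0,t)$. Its projection $\psi_0$ to the invariant vectors
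is nonzero by Proposition~\ref{prop:clr}, and it is orthogonal to $\ker H$.
The operator $\sum_{i<j}W_{ij}$ preserves the space of invariant vectors, and
its kernel in that space is $\ker H$. We can therefore choose an invariant
vector $\vp$ such that $\sum W_{ij}\vp$ is a nonzero multiple of $\psi_0$, and
normalize it by $A_0=1$. Let $\ka_0,\ka_1,\ka_2$ be the numbers \eqref{kappa}
for this vector. Two lemmas will lead to a contradiction.

\begin{lem}\label{lem:proj}
Let $u\in M$ have the coordinates $u_{ij}=\langle\psi,W_{ij}\vp\rangle$ and put
$q_k=\langle(L-t)\,u_k,u_k\rangle$. Then $q_1,q_2\geqslant0$, we have $\ka_k>0$
whenever $u_k\ne0$, and
\begin{equation}\label{neg}
\sum_{k:\ u_k\ne0}\frac{q_k}{\ka_k}+\sum_{i<j}c_{ij}\,|u_{ij}|^2<0.
\end{equation}
\end{lem}

\begin{proof}
The first claim is Proposition~\ref{prop:clr}. The map $\iota:M\to U$ given by
$b_{ij}\mapsto W_{ij}\vp$ commutes with $\Sym_n$. We have $u=\iota^*\psi$, and
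$\iota^*\iota$ acts on $M_k$ as $\ka_k$. This proves the second claim, and shows
that the orthogonal projection of $\psi$ to $\iota(M)$ is
\[
\psi'=\sum_{k:\ u_k\ne0}\iota(u_k)/\ka_k .
\]
The subspace $\iota(M)$ is $\Sym_n$-stable and contains $\psi_0$. So $\psi-\psi'$
has no invariant component, and Proposition~\ref{prop:clr} gives
\[
\langle(L-t)\,\psi,\psi\rangle\geqslant\langle(L-t)\,\psi',\psi'\rangle
=\sum_{k:\ u_k\ne0}q_k/\ka_k .
\]
Since $A_0=1$, the Cauchy--Schwarz inequality for the form
$\langle W_{ij}\,\cdot\,,\cdot\,\rangle$ yields
$\langle W_{ij}\psi,\psi\rangle\geqslant|u_{ij}|^2$. Hence the left hand side of
\eqref{neg} is at most $\langle(H-t)\,\psi,\psi\rangle$, which is negative.
\end{proof}

Define $\om'$ by the equation $g_0(\om')=\ka_0$.

\begin{lem}\label{lem:gram}
We have $\om'\geqslant A\geqslant2$, and $\ka_k\leqslant g_k(\om')$ whenever
$M_k\ne0$. If $n\geqslant5$, then also
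\begin{equation}\label{ratio}
\frac{\ka_k}{\ka_0}\leqslant\frac{g_k(\om)}{g_0(\om)},\qquad k=1,2.
\end{equation}
\end{lem}

\begin{proof}
The inequality $\om'\geqslant A$ holds because $B\geqslant1$ and $C\geqslant0$.
By \eqref{kappa},
\[
\ka_0-\ka_1=n\Big(B+\frac{n-3}{2}\,C\Big),\qquad
\ka_0-\ka_2=(2n-2)\Big(B+\frac{n-4}{4}\,C\Big),
\]
whereas $g_0-g_1=n$ and $g_0-g_2=2n-2$ for all values of the parameter. This
gives $\ka_k\leqslant g_k(\om')$.

Let $n\geqslant5$ and put $B'=B+\frac{n-4}{4}\,C$, so that
$\ka_0-\ka_k\geqslant(g_0-g_k)\,B'$ for $k=1,2$. To get \eqref{ratio} it is
enough to check that $B'\geqslant\ka_0/g_0(\om)$. We find
\[
B'g_0(\om)-\ka_0=\om B-A+\frac{(n-4)\,\om-2(n-2)}{4}\;C .
\]
Since $\om\geqslant8$ and $n\geqslant5$, the numerator is at least
$6n-28\geqslant n-3$. The expression is then nonnegative by \eqref{hyp}.
\end{proof}

By the two lemmas, \eqref{neg} remains true with $g_k(\om')$ in place of $\ka_k$.
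By continuity it is true with $g_k(\om'')$ for all $\om''>\om'$ close enough to
$\om'$. Thus $\ga(\om'')<t$ by \eqref{test}. If $n\leqslant4$, this contradicts
Proposition~\ref{prop:two}. If $\om'<\om$, then we must be in case (i), as
$\om'\geqslant A$. Taking $\om''<\om$, we again contradict that proposition.

It remains to consider $n\geqslant5$ and $\om'\geqslant\om$. Multiply
\eqref{neg} by $\ka_0/g_0(\om)$, which is at least $1$. The coefficient of $q_0$
becomes $1/g_0(\om)$. By \eqref{ratio}, the coefficients of the nonnegative
numbers $q_1$ and $q_2$ become at least $1/g_1(\om)$ and $1/g_2(\om)$. So
\eqref{test} applies and gives $\ga(\om)<t$, contrary to the choice of $t$.
\end{proof}

The first consequence is a version of Aldous' theorem for the Brauer algebra.

\begin{cor}\label{cor:brauer}
Let $\om>2$. In any unitary $\Bc_n(\om)$-module the nonzero eigenvalues of
$H(\om)$ are at least $\min(\vt,\ga(\om))$. For $N\geqslant3$ the gap of $H(N)$
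in $(\CC^N)^{\ot n}$ equals $\min(\vt,\ga(N))$; in particular, it equals $\vt$
if $N\leqslant8$.
\end{cor}

\begin{proof}
Take $W_{ij}=e_{ij}$. By \eqref{rel}, $A=\om A_0$ and $B=A_0$. For
$\om\geqslant8$ apply Theorem~\ref{thm:comp}(ii), and for $\om<8$ apply part (i)
with the parameter $8$. In $(\CC^N)^{\ot n}$ the eigenvalue $\vt$ occurs on the
tensors with $n-1$ factors equal to an isotropic unit vector $v$ and one factor
equal to a nonzero real vector orthogonal to $v$. The eigenvalue $\ga(N)$ occurs
because $M$ embeds isometrically: send $b_{ij}$ to the invariant tensor in the
factors $i,j$ and to $v$ in all other factors.
\end{proof}

\begin{example}\label{ex:fail}
Take a $6$-regular graph with unit weights, and let $\om=N$ and $\si=(N-2)/2$.
Put $\tau=(\si+6)/(\si+n-1)$. Set $x_{ij}=1-\tau$ if $i$ and $j$ are adjacent
and $x_{ij}=-\tau$ otherwise. In the notation of \eqref{rayl},
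\[
x_{ii}=1-\tau,\qquad R_i=0,\qquad P_i\leqslant30,\qquad N_i=(\si+6)(1-\tau).
\]
Hence $\ga(N)\leqslant120/\big((N+10)(1-\tau)\big)$. There are arbitrarily large
$6$-regular graphs with $\vt\geqslant6-2\sqrt5$; see \cite{lps}. Since
$6-2\sqrt5>120/79$ and $\tau\to0$, for large $n$ they satisfy
\[
\ga(N)<\frac{79}{N+10}\;\vt .
\]
So \eqref{aldous} fails for the vector representation of $\mathfrak o_N$ with
$N\geqslant69$, and the factor $8/\om$ in Theorem~\ref{thm:comp} has the correct
order. \qed
\end{example}

\section{Spectral gaps of the ferromagnets}
\label{sec:gap}

We are now in a position to treat an arbitrary highest weight.

\begin{thm}\label{thm:main}
Let $\g$ be a simple Lie algebra and $\la\ne0$ a dominant integral weight. The
following hold for every connected weighted graph.
\begin{enumerate}
\item[(i)] We have
\[
\min\Big(1,\frac{8}{\om(\la)}\Big)\,m\,\vt\leqslant\gap H_\la\leqslant m\,\vt .
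\]
In particular, $\gap H_\la=m\,\vt$ if $2\la-\rho_\la$ is dominant, and hence for
all regular $\la$.
\item[(ii)] The gap is attained in the sum of the weight subspaces of
$V^{\ot n}$ with the weights $n\la-\be$ such that $(\la,\be)<8(\la,\la+\rho)$.
This sum is spanned by decomposable tensors with fewer than
$8(\la,\la+\rho)/m$ factors different from $v$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W$ be the operator in $V\ot V$ which equals $h/m$ on the symmetric square
and zero on the exterior square. We will apply Theorem~\ref{thm:comp} to the
operators $W_{ij}$.

\begin{lem}\label{lem:twosite}
Let $V(2\la-\be)$ with $\be\ne0$ be a component of $V\ot V$. Then
\[
2m\leqslant E_2(\be)\leqslant\tfrac12\,\om(\la)\,(\la,\be).
\]
If this component lies in the symmetric square, then $(\la,\be)\geqslant2m$.
\end{lem}

\begin{proof}
If $(\la,\be)\geqslant2m$, then $E_2(\be)\geqslant2m$ by \eqref{Elow}. Otherwise
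$\be$ contains exactly one active root $\al$, and contains it once. The vector
$y$ in \eqref{lead} is not a highest vector of $V$, and it is killed by
$X_\delta$ for all simple roots $\delta\ne\al$. Therefore $X_\al y\ne0$. Its
weight is $\la-(\be-\al)$, where $\be-\al$ contains no active root. So $\be=\al$.
By Example~\ref{ex:magnon} the component lies in the exterior square, and
$E_2(\be)=2(\la,\al)\geqslant2m$.

For the upper bound, the dominance of $2\la-\be$ gives $(\be,\delta)\leqslant0$
for all inactive simple roots $\delta$. As $\rho-\rho_\la$ is a nonnegative
combination of these roots,
\[
(\rho,\be)\leqslant(\rho_\la,\be)\leqslant\tfrac12\big(\om(\la)-4\big)(\la,\be).
\]
Substitute this into \eqref{E}.
\end{proof}

\begin{lem}\label{lem:threesite}
Every symmetric tensor $\vp\in V^{\ot n}$ satisfies $A\geqslant2A_0$,
$B\geqslant A_0$ and $A\leqslant\om(\la)\,B$.
\end{lem}

\begin{proof}
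Write $\vp=\sum\vp_\be$ according to the isotypic components $V(2\la-\be)$ of
the symmetric square formed by the first two factors. Then
\[
m\,A_0=\sum_\be E_2(\be)\,\|\vp_\be\|^2,\qquad
m^2A=\sum_\be E_2(\be)^2\,\|\vp_\be\|^2 .
\]
The operator $h_{13}+h_{23}$ preserves each subspace $V(2\la-\be)\ot V$ and acts
there as $2(\la,\la)-\Omega$. The largest eigenvalue of $\Omega$ in
$V(\mu)\ot V(\la)$ is $(\mu,\la)$, taken on $V(\mu+\la)$. Hence
$h_{13}+h_{23}\geqslant(\la,\be)$ on that subspace, and
\[
2m^2B=\big\langle h_{12}\vp,(h_{13}+h_{23})\,\vp\big\rangle
\geqslant\sum_\be E_2(\be)\,(\la,\be)\,\|\vp_\be\|^2 .
\]
All three inequalities now follow from Lemma~\ref{lem:twosite}.
\end{proof}

By Lemma~\ref{lem:twosite}, $h\geqslant m\,(1-s+W)$. Thus $H_\la\geqslant mH$,
where $H$ is the operator \eqref{HW}, and both operators have the kernel
$V(n\la)$. By Lemma~\ref{lem:threesite}, Theorem~\ref{thm:comp}(i) applies with
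$U=V^{\ot n}$ and $\om=\max(8,\om(\la))$. Together with
Example~\ref{ex:magnon} this proves (i).

To prove (ii), let $U$ be the space of highest vectors of weight $n\la-\be$,
where $(\la,\be)\geqslant8(\la,\la+\rho)$. Since
$\|h\|\leqslant2(\la,\la+\rho)$, we get $E_n(\be)\geqslant2n\,\|h\|$ from
\eqref{Elow}. A symmetric tensor $\vp\in U$ is an eigenvector of $\sum W_{ij}$
with the eigenvalue $E_n(\be)/m$. Taking the inner product with $W_{12}\vp$ gives
\[
A+(2n-4)\Big(B+\frac{n-3}{4}\,C\Big)=\frac{E_n(\be)}{m}\,A_0
\geqslant2n\,\|W\|\,A_0\geqslant2nA .
\]
Hence $A\leqslant B+\frac{n-3}{4}\,C$, and \eqref{hyp} holds in $U$ with $\om=8$.
As $H$ has no kernel in $U$, Theorem~\ref{thm:comp}(i) shows that
$H_\la\geqslant m\,\vt$ on $U$.

Every eigenvalue of $H_\la$ is taken on a highest vector. The eigenvalue
$m\,\vt$ is taken on a one-magnon state, for which
$(\la,\be)=m\leqslant\|h\|/2$. So the gap is attained in the subspace described
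in (ii). Finally, each tensor factor of weight different from $\la$ contributes
at least $m$ to $(\la,\be)$.
\end{proof}

The highest weight may also be rescaled from one vertex to another.

\begin{cor}\label{cor:inhom}
Suppose that \eqref{aldous} holds for $\la$ on all connected weighted graphs,
and let $k_1,\dots,k_n$ be positive integers. Then the gap of the operator
\[
\sum_{i<j}c_{ij}\,\big(k_ik_j\,(\la,\la)-\Omega_{ij}\big)
\qquad\text{in}\quad V(k_1\la)\ot\dots\ot V(k_n\la)
\]
is $m$ times the least positive eigenvalue of the operator in $\CC^n$ which
takes $(f_i)$ to $\big(\sum_jc_{ij}\,k_j\,(f_i-f_j)\big)$.
\end{cor}

\begin{proof}
Replace the vertex $i$ by a cluster of $k_i$ vertices. Give the weight $c_{ij}$
to all edges between the clusters $i$ and $j$, and a weight $R$ to all edges
within a cluster. The operator in question is the restriction of $H_\la$ for the
new graph to the invariant subspace $V(k_1\la)\ot\dots\ot V(k_n\la)$. The new
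Laplacian acts on the functions constant on the clusters as the stated operator
in $\CC^n$, and it is at least $R$ on their orthogonal complement. So for large
$R$ its gap is attained on a function constant on the clusters. The
corresponding one-magnon state belongs to our subspace.
\end{proof}

We finish with a family of singular weights for which the module $M$ gives the
exact answer. Let $\la$ be \emph{cominuscule}, that is, the fundamental weight
of a simple root which has the coefficient $1$ in the highest root. Normalize the
form by $(\al,\al)=2$ for the long roots. Then $m=1$, all positive roots satisfy
$(\la,\al)\in\{0,1\}$, and the $Y_\al$ with $(\la,\al)=1$ commute. Define the
\emph{degree} of a vector of weight $k\la-\be$ in $V^{\ot k}$ as $(\la,\be)$.

We will use the standard description of the decomposition
$V=V_0\oplus\dots\oplus V_r$ by degree; see \cite{s} and \cite{fk}. Each $V_j$ is
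irreducible over the Levi subalgebra of the inactive roots. Its highest weight
is $\la-\be_j$, where $\be_j=\delta_1+\dots+\delta_j$ and the $\delta_i$ are
mutually orthogonal long roots with $(\la,\delta_i)=1$ and
$(\rho,\delta_i)=1+(i-1)\,a$. The values of $a$ and of $\om=a+4$ are as follows.
\[
\begin{array}{c|c|c|c}
\g&V&a&\om\\ \hline
\mathfrak{sp}_{2N}&\text{last fundamental module}&1&5\\
\mathfrak{sl}_N&\text{exterior power}&2&6\\
\mathfrak{o}_{2N}&\text{half-spin module}&4&8\\
E_6&\text{dimension }27&6&10\\
E_7&\text{dimension }56&8&12\\
\mathfrak{o}_N,\ N\geqslant5&\CC^N&N-4&N
\end{array}
\]
In particular, $E_k(\be_j)=kj+a\,j(j-1)/2$.

\begin{thm}\label{thm:comin}
If $\la$ is cominuscule and $\om=a+4$, then
$\gap H_\la=\min\big(\vt,\ga(\om)\big)$ for every connected weighted graph.
In the first three rows of the table this number is $\vt$.
\end{thm}

\begin{proof}
Let $\Pi_k$ be the orthogonal projection of $V^{\ot k}$ onto $V(k\la)$. Write
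$\Pi=\Pi_2$ and $Q=\frac12(1+s)-\Pi$. Take a highest vector $\chi$ of degree $j$
in $V(k\la)\ot V$, written as in \eqref{lead} with $\|y\|=1$. Then $y$ is the
highest vector of $V_j$. We claim that
\begin{equation}\label{flip}
\langle\chi,\,y\ot v^{\ot k}\rangle=(-1)^j\,\|\Pi_k(y\ot v^{\ot(k-1)})\|^2 .
\end{equation}
Indeed, let $Y$ be a product of $j$ of the commuting root vectors $Y_\al$. As
$\chi$ is orthogonal to the image of each $Y_\al$, we may move these root vectors
one at a time to the last factor:
\[
\langle\chi,\,Y(v^{\ot k})\ot v\rangle=(-1)^j\langle y,Yv\rangle
=(-1)^j\langle y\ot v^{\ot(k-1)},\,Y(v^{\ot k})\rangle .
\]
The vectors $Y(v^{\ot k})$ span the part of $V(k\la)$ of degree $j$. Replacing
$Y(v^{\ot k})$ by $\Pi_k(y\ot v^{\ot(k-1)})$ we get \eqref{flip}.

For $k=1$ we see that $V\ot V$ has at most one component with a highest vector
of degree $j$, and that $s$ acts on it as $(-1)^j$. Since $E_2(\be_1)=2$,
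$E_2(\be_2)=\om$ and $E_2(\be_j)$ increases with $j$,
\begin{equation}\label{hQ}
h\geqslant1-s+\om\,Q,
\end{equation}
and the two sides coincide on the vectors of degree at most $2$.

\begin{lem}\label{lem:Q}
The nonzero eigenvalues of $Q_{12}+Q_{13}+Q_{23}$ in the symmetric cube of $V$
are at least $1+2/\om$.
\end{lem}

\begin{proof}
Let $\vp$ be a symmetric highest vector of degree $j$ with the eigenvalue
$\ve\ne0$; then $j\geqslant1$. Put $\chi=(\Pi\ot1)\,\vp$. If $\chi=0$, then
$\ve=3$. Otherwise normalize $\chi$ as above. We have
$(3-\ve)\,\vp=(1+s_{13}+s_{23})\,\chi$. Applying $\Pi\ot1$ gives
$(2-\ve)\,\chi=2\,(\Pi\ot1)\,s_{13}\chi$. Take the inner product with
$v\ot v\ot y$ and use \eqref{flip}:
\[
2-\ve=2\,(-1)^j\,\|\Pi(y\ot v)\|^2 .
\]
For odd $j$ we get $\ve\geqslant2$. For even $j$ we get $\ve=1+\|Q\xi\|^2$, where
$\xi=(y\ot v+v\ot y)/\sqrt2$. The definition of $h$ gives
\[
h\,\xi=j\,\xi-\frac{\zeta+s\,\zeta}{\sqrt2},\qquad
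\zeta=\sum_{(\la,\al)=1}X_\al y\ot Y_\al v\in V_{j-1}\ot V_1 .
\]
The vectors $Y_\al v$ are orthonormal, and applying the Casimir element to $y$
shows that $\|\zeta\|^2=\sum_{\al>0}\|X_\al y\|^2=E_1(\be_j)$. Both $\zeta$ and
$s\zeta$ are orthogonal to $\xi$, and they are orthogonal to each other if $j>2$.
So $\|h\xi\|^2\leqslant4+2(2+a)$ for $j=2$, and
$\|h\xi\|^2=j^2+j+a\,j(j-1)/2$ for $j>2$. In both cases
$\|h\xi\|^2\leqslant\om j^2/2$. As $h\xi$ lies in the image of $Q$, we have
$j=\langle h\xi,\xi\rangle\leqslant\|h\xi\|\,\|Q\xi\|$. Therefore
$\|Q\xi\|^2\geqslant2/\om$.
\end{proof}

Now take $W_{ij}=\om\,Q_{ij}$, so that $A=\om A_0$. By the lemma, the operator
$T=W_{12}+W_{13}+W_{23}$ satisfies $T^2\geqslant(\om+2)\,T$ on symmetric tensors.
This means that $3A+6B\geqslant3(\om+2)A_0$, that is, $B\geqslant A_0$. The
operator \eqref{HW} has the kernel $V(n\la)$, and it is at most $H_\la$ by
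\eqref{hQ}. As in the proof of Corollary~\ref{cor:brauer},
Theorem~\ref{thm:comp} gives $\gap H_\la\geqslant\min(\vt,\ga(\om))$.

By Example~\ref{ex:magnon} and Proposition~\ref{prop:two}, it remains to show
that $\ga(\om)$ is an eigenvalue when $\om>8$. In these cases $V_2\ne0$. The
calculation with $j=2$ in the lemma gives $Q\xi\ne0$, so the symmetric square
contains a unit highest vector $b$ of degree $2$. Let $b_{ij}\in V^{\ot n}$ be
the tensor with $b$ in the factors $i,j$ and $v$ elsewhere. The image of $Q$ has
no vectors of degree less than $2$, and comparing weights we get
$Q_{23}\,b_{12}=z\,b_{23}$ for a scalar $z$. By the equality case of \eqref{hQ},
\[
(h_{12}+h_{13}+h_{23})\,b_{12}=(\om+2)\,b_{12}+(\om z-1)(b_{13}+b_{23}).
\]
The left hand side is $E_3(\be_2)\,b_{12}=(\om+2)\,b_{12}$. Also
$b_{13}+b_{23}\ne0$, for otherwise symmetry would give $b_{12}=-b_{12}$. Hence
$z=1/\om$, and the operators $\om\,Q_{ij}$ act on the $b_{kl}$ by the formulas
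\eqref{act}. These vectors have the nonsingular Gram matrix $G/\om$. They span a
copy of $M$ in which $H_\la$ acts as $H(\om)$.
\end{proof}

\begin{remark}
For $\om>4$ the quotient \eqref{rayl} is, up to a scalar factor, the Rayleigh
quotient of the symmetric inclusion process with two particles and all site
weights equal to $2/(\om-4)$, restricted to the functions orthogonal to the
one-particle functions. The range covered by the identity of \cite{ks1}
corresponds to $4<\om\leqslant6$.

Two questions are left open. We do not know the least $N$ for which
\eqref{aldous} fails in the $O(N)$ model; by Corollary~\ref{cor:brauer} and
Example~\ref{ex:fail} it lies between $9$ and $69$. Nor do we know whether two
magnons suffice for every highest weight in Theorem~\ref{thm:main}(ii), as they
do in Theorem~\ref{thm:comin}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ap}
G. Alon and D. Puder, \emph{Aldous-type spectral gaps in unitary groups},
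arXiv:2603.00353.

\bibitem{b}
R. Brauer, \emph{On algebras which are connected with the semisimple continuous
groups}, Ann. of Math. \textbf{38} (1937), 857--872.

\bibitem{c}
P. Caputo, \emph{On the spectral gap of the Kac walk and other binary collision
processes}, ALEA \textbf{4} (2008), 205--222.

\bibitem{clr}
P. Caputo, T. M. Liggett and T. Richthammer, \emph{Proof of Aldous' spectral gap
conjecture}, J. Amer. Math. Soc. \textbf{23} (2010), 831--851.

\bibitem{cqs}
P. Caputo, M. Quattropani and F. Sau, \emph{Aldous' spectral gap phenomena in
stochastic exchange models}, arXiv:2609.10450.

\bibitem{fk}
J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on
bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.

\bibitem{im}
A. P. Isaev and A. I. Molev, \emph{Fusion procedure for the Brauer algebra},
St. Petersburg Math. J. \textbf{22} (2011), 437--446.

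\bibitem{ks1}
S. Kim and F. Sau, \emph{Spectral gap of the symmetric inclusion process},
Ann. Appl. Probab. \textbf{34} (2024).

\bibitem{ks2}
S. Kim and F. Sau, \emph{One- and two-particle spectral gap identities for the
symmetric inclusion process and related models}, arXiv:2412.01489.

\bibitem{lr}
R. Leduc and A. Ram, \emph{A ribbon Hopf algebra approach to the irreducible
representations of centralizer algebras: the Brauer, Birman--Wenzl, and type A
Iwahori--Hecke algebras}, Adv. Math. \textbf{125} (1997), 1--94.

\bibitem{lp}
N. Levhari and D. Puder, \emph{Aldous-type spectral gaps in generalized
symmetric groups}, arXiv:2605.22101.

\bibitem{lps}
A. Lubotzky, R. Phillips and P. Sarnak, \emph{Ramanujan graphs}, Combinatorica
\textbf{8} (1988), 261--277.

\bibitem{n}
M. Nazarov, \emph{Young's orthogonal form for Brauer's centralizer algebra},
J. Algebra \textbf{182} (1996), 664--693.

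\bibitem{s}
W. Schmid, \emph{Die Randwerte holomorpher Funktionen auf hermitesch
symmetrischen R\"aumen}, Invent. Math. \textbf{9} (1969), 61--80.

\end{thebibliography}

\end{document}
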